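# Indexing weighted sequences by bit reversal and stable sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton, Kociumaka, Pissis and Radoszewski showed that a weighted sequence of length $n$ with threshold $1/z$ can be indexed in $O(nz)$ time and space with optimal query time. We give a simpler proof. Its core is a two-line loop that produces $O(z)$ ordinary strings containing every solid factor: append table entries in bit-reversed order, then sort stably. The only result the proof cites is the linear-time construction of the suffix tree of an ordinary string.

## 1. Introduction

A *weighted sequence* is a sequence $\pi_1,\dots,\pi_n$ of probability distributions on an alphabet of constant size. The *probability* of a word $P$ of length $m$ at position $i\le n-m+1$ is
$$\pi_i(P[1])\,\pi_{i+1}(P[2])\cdots\pi_{i+m-1}(P[m]).$$
Fix $z\ge1$. The word $P$ is *solid at $i$* if this probability is at least $1/z$. Let $\mathrm{Occ}(P)$ be the set of positions at which $P$ is solid.

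**Theorem 1** (main theorem of [1]). *An index of size $O(nz)$ can be built deterministically in $O(nz)$ time that, given a pattern $P$ of length $m\ge 1$,*

- *decides whether $\mathrm{Occ}(P)$ is empty, and computes $|\mathrm{Occ}(P)|$, in $O(m)$ time;*
- *lists $\mathrm{Occ}(P)$ in $O(m+|\mathrm{Occ}(P)|)$ time.*

As in [1], we use a word RAM with words of $\Omega(\log(nz))$ bits. Probabilities are stored as logarithms, so they can be multiplied, divided and compared exactly in constant time (see also [7]). Section 4 checks that this arithmetic suffices.

### Previous proofs

Amir et al. [3] reduced the problem to indexing an ordinary text of length $O(nz^2\log z)$. The first proof of Theorem 1 [1] builds a trie of extended solid factors and applies Shibuya's algorithm for the suffix tree of a trie.

The simplest proof I know of is due to Barton, Kociumaka, Liu, Pissis and Radoszewski [2], and later work [4, 5, 6] builds on it. It uses a *$z$-estimation*, a family of $\lfloor z\rfloor$ strings that represents each word of probability $p$ exactly $\lfloor pz\rfloor$ times at its position. That proof has four parts:

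1. A perfect-matching argument shows that the family exists.
2. A separate algorithm constructs it. The algorithm turns the trie of solid factors at position $i+1$ into the trie at position $i$ by reusing, copying and trimming subtrees and moving tokens. Its running time is bounded by amortisation.
3. The solid factors are located in a suffix tree of the family.
4. Repeated positions are removed with the structures of Hui [9] and Muthukrishnan [10], as in [1]. These rely on constant-time lowest-common-ancestor and range-minimum queries.

### What is new

**An explicit family replaces parts 1 and 2** (Section 2). There is no matching, no evolving trie and no amortisation in its construction. The only information carried from one step to the next is the order of the strings. Correctness follows from one count and one recurrence.

**The data structures of part 4 are not needed** (Section 3). The suffix tree algorithm already identifies the repetitions. Subtree sums and linked lists then answer the queries.

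Part 3 is kept, and we include its short proof. The price is a larger constant: we use up to $1152z$ strings, a bound I have not optimised. Our family also lacks the exact multiplicities of a $z$-estimation, which Theorem 1 does not need.

**Sources of the ideas.** The equidistribution of bit reversal goes back to van der Corput and Hammersley (see [11]). Sorting sample paths and advancing them with low-discrepancy points is the idea behind Array-RQMC [12]. Stable sorting is used as in the positional Burrows–Wheeler transform [13]; compare Higgins's construction of de Bruijn words [14]. In Section 3, the suffix-link walk follows [2, 15]. Counting by differences, keeping first occurrences, and scanning lists that are at least half useful are ideas from [9], [10] and [16], respectively.

### The one cited result

**Fact** (McCreight [8]). *Let $T$ be a string of length $N$ ending in a unique letter. Its suffix tree, with suffix links, can be built in $O(N)$ time, provided a child of a node can be found or added by its first letter in constant time. For each $k$, the algorithm also finds the length of the $k$-th **head**: the longest prefix of $T[k..N]$ that also starts at an index smaller than $k$.*

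Some such tool is necessary, since the case $z=1$ of Theorem 1 is ordinary linear-time text indexing.

## 2. Covering all solid factors with $O(z)$ strings

Let $Z=2^K$ be the least power of two with $Z\ge576z$.

**Theorem 2.** *In $O(nZ)$ time one can construct $Z$ strings of length $n$ such that every word solid at a position $i$ occurs at position $i$ in one of them.*

### The construction

At each position, call one most probable letter *heavy*. Cut the positions into *blocks* from left to right, closing a block as soon as the product of the probabilities of its heavy letters is at most $1/4$. The last block may be unfinished. Then:

- **(B1)** A word that fills a block other than the last has probability at most $1/4$.
- **(B2)** The heavy word on a proper prefix of a block has probability greater than $1/4$.

Consider a block of length $\ell$. For a word $w$ with $|w|\le\ell$, let $p(w)$ be its probability at the first position of the block.

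**Lemma 3.** *In $O(Z\ell)$ time one can write a table of $Z$ lines, each a word of length $\ell$, in which every $w$ with $|w|\le \ell$ is a prefix of $\lfloor Zp(w)\rfloor$ consecutive lines.*

*Proof.* Run the following procedure on the empty word.

> **Fill**$(w)$. If $|w|<\ell$, call Fill$(wc)$ for each letter $c$ with $p(wc)\ge1/Z$. Then write copies of $w$, padded arbitrarily to length $\ell$, until this call and its subcalls have written $\lfloor Zp(w)\rfloor$ lines in total.

The subcalls never write too many lines, because $\sum_c\lfloor Zp(wc)\rfloor\le\lfloor Zp(w)\rfloor$. The procedure is called on exactly the words with $p(w)\ge1/Z$, and there are at most $Z$ of these of each length. ∎

For $0\le x<Z$, let $\mathrm{rev}(x)$ be the number obtained by reversing the $K$ bits of $x$. Start with a list of $Z$ empty strings, called *rows*. Number rows and table lines from $0$.

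> **For each block, from left to right:**
> 1. For every $x$, append line $\mathrm{rev}(x)$ of the block's table to the $x$-th row of the list.
> 2. Sort the list stably by the words just appended.

With radix sort on pointers to the rows, a block of length $\ell$ takes $O(Z\ell)$ time. The total is $O(nZ)$.

### Why it works

Sorting keeps the rows that have matched a pattern so far in an interval of the list. Bit reversal gives every interval nearly its fair share of each next word.

**Lemma 4.** *Let $0\le p\le1$, and let $I,J\subseteq\{0,\dots,Z-1\}$ be intervals with $|J|\ge pZ-2$. Let $M$ be the number of $x\in I$ with $\mathrm{rev}(x)\in J$. Then*
$$\sqrt M\ \ge\ \sqrt{p|I|}-4 .$$

*Proof.* Put $s=\sqrt{p|I|}$. We may assume $s>4$. Choose an integer $e$ such that $\alpha=|I|/2^e$ lies in $[s,2s)$, and put $\beta=p2^e=s^2/\alpha$. Then $\alpha,\beta>2$, which forces $0<e<K$. Also $\alpha+\beta\le 5s/2$, because $t+1/t\le5/2$ for $t\in[1,2]$.

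Call a set $\{tu,\dots,tu+u-1\}$, with $t$ an integer, a *$u$-run*. All but at most $2(u-1)$ elements of an interval lie in $u$-runs contained in that interval. So $I$ contains at least $\alpha-2$ of the $2^e$-runs, and $J$ contains at least $\beta-2$ of the $2^{K-e}$-runs.

Placing $x$ in a given $2^e$-run fixes its top $K-e$ bits. Placing $\mathrm{rev}(x)$ in a given $2^{K-e}$-run fixes the bottom $e$ bits of $x$. Each pair of runs therefore contributes exactly one $x$, and
$$M\ \ge\ (\alpha-2)(\beta-2)\ \ge\ s^2-5s+4\ =\ (s-1)(s-4)\ \ge\ (s-4)^2. \qquad∎$$

*Proof of Theorem 2.* Let $P$ be a nonempty word solid at $i$. Extend it to the left with heavy letters, up to the start of the block containing $i$. Cut the extended word at block boundaries into pieces $w_1,\dots,w_r$, with probabilities $p_1,\dots,p_r$. By (B1) and (B2),
$$p_j\le\tfrac14\quad(j<r),\qquad\qquad Zp_1\cdots p_r>\frac{Z}{4z}\ge144 .$$

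Let $I_j$ be the set of rows that spell $w_1\cdots w_j$ at the corresponding positions. In particular, $I_0$ consists of all rows.

Just before the block of $w_j$ is processed, the rows of $I_{j-1}$ form an interval of the list. This is clear for $j=1$. If it holds for some $j<r$, then $I_j$ consists of those rows of an interval that receive the sort key $w_j$. A stable sort makes these rows consecutive, so it holds for $j+1$.

By Lemma 3, the table for the block of $w_j$ has an interval of at least $p_jZ-2$ lines that begin with $w_j$. Lemma 4 now gives $\sqrt{|I_j|}\ge\sqrt{p_j|I_{j-1}|}-4$. Hence the deficit $\delta_j=\sqrt{Zp_1\cdots p_j}-\sqrt{|I_j|}$ satisfies
$$\delta_0=0,\qquad \delta_j\le\sqrt{p_j}\,\delta_{j-1}+4 .$$
For $j<r$ we have $\sqrt{p_j}\le1/2$, so $\delta_j\le8$ by induction. Thus $\delta_r\le12$, and $\sqrt{|I_r|}>\sqrt{144}-12=0$. Any row in $I_r$ contains $P$ at position $i$. ∎

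## 3. Proof of Theorem 1

Concatenate the rows, each followed by a separator `#`, and append a unique end marker. This gives a text $T$ of length $N=O(nz)$. Index $k$ of $T$ corresponds to the position
$$\mathrm{pos}(k)=1+\big((k-1)\bmod(n+1)\big).$$
Write $T[k..k+m)$ for the substring of length $m$ starting at $k$. Words containing a separator or the end marker are never solid.

### Step 1: one witness for each occurrence

Define three numbers for each index $k$.

- Let $b_k$ be the length of the longest prefix of $T[k..N]$ that is solid at $\mathrm{pos}(k)$, possibly $0$. Deleting the first letter of a solid word leaves a word solid at the next position, so $b_{k+1}\ge b_k-1$. A sliding window that maintains its probability therefore computes all $b_k$ in $O(N)$ time.

- Let $h_k$ be the length of the $k$-th head of the *tagged* text, whose $k$-th letter is the pair $(\mathrm{pos}(k),T[k])$. By the definition of a head, $h_{k+1}\ge h_k-1$. The Fact gives all $h_k$ in $O(N)$ time. Indeed, the root can keep its children in an array of size $O(n)$. Every other node has $O(1)$ children, because each tag determines the next.

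- Let $a_k=\min(h_k,b_k)$. Then $a_{k+1}\ge a_k-1$ as well.

Call $k$ a *witness* for a pattern $P$ of length $m$ if
$$T[k..k+m)=P\qquad\text{and}\qquad a_k<m\le b_k .$$

**Claim.** *The map $\mathrm{pos}$ is a bijection from the witnesses for $P$ onto $\mathrm{Occ}(P)$.*

*Proof.* Suppose $P$ occurs in $T$ at $k$. The condition $m\le b_k$ says that $\mathrm{pos}(k)\in\mathrm{Occ}(P)$. Given this, $a_k<m$ is equivalent to $h_k<m$, which says that $k$ is the first occurrence of $P$ in $T$ with this value of $\mathrm{pos}$. By Theorem 2, every $i\in\mathrm{Occ}(P)$ has an occurrence with $\mathrm{pos}(k)=i$, and hence exactly one first occurrence. ∎

### Step 2: two nodes for each index

Build the suffix tree of $T$. Identify each node $v$ with the string it spells, of length $|v|$. We turn all the strings
$$A_k=T[k..k+a_k),\qquad B_k=T[k..k+b_k)$$
into nodes.

For $k=1,\dots,N$, find the deepest node that is a prefix of $B_k$, as follows. Start at the suffix link of the node found for $k-1$. (Start at the root if $k=1$ or if that node is the root.) The starting node is a prefix of $B_k$, since $b_k\ge b_{k-1}-1$. Then descend along $T[k..N]$, one whole edge at a time, as long as the next node has length at most $b_k$.

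Each edge is selected by its first letter in constant time. If $v$ is the current node, then $k+|v|$ never decreases, increases with each descent, and is at most $N$. So the whole walk takes $O(N)$ time. The same procedure works for the $A_k$.

We now know the node or edge at which each $A_k$ and $B_k$ ends. Bucket-sort these $2N$ strings by length, distribute them to their edges in that order, and subdivide the edges. This takes $O(N)$ time and leaves a tree with $O(N)$ nodes.

Call $k$ *alive at $v$* if $B_k$ lies in the subtree of $v$ and $A_k$ does not. Equivalently, $B_k$ lies in that subtree and $a_k<|v|$.

Given $P$, walk down from the root in $O(m)$ time to the highest node $v$ that has $P$ as a prefix. If there is none, then $\mathrm{Occ}(P)$ is empty by the Claim. Otherwise, the nodes with prefix $P$ are exactly those in the subtree of $v$. An index $k$ is a witness precisely when $P$ is a prefix of $B_k$ but not of $A_k$. So **the witnesses for $P$ are exactly the indices alive at $v$.**

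### Step 3: counting and listing

Since $A_k$ is a prefix of $B_k$, the number of indices alive at $v$ is
$$c(v)=\#\{k: B_k\text{ is in the subtree of }v\}-\#\{k: A_k\text{ is in the subtree of }v\}.$$
One bottom-up pass computes all $c(v)$. This answers decision and counting queries in $O(m)$ time.

For listing, build a linked list $L(v)$ at every node, bottom-up:

> Concatenate the lists of the children of $v$ and the indices $k$ with $B_k=v$. If the result has more than $2c(v)$ entries, replace it with a fresh copy containing only the entries alive at $v$.

An index alive at $v$ either has $B_k=v$ or is alive at a child of $v$. By induction, $L(v)$ contains every index alive at $v$, has no repeated entry, and contains only indices $k$ with $B_k$ in the subtree of $v$. Its length is at most $2c(v)$.

Store each list as its first cell, last cell and length. Joining two lists takes constant time and only sets the previously unused successor pointer of a last cell. The lists of descendants therefore remain readable.

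Each copying step drops more than half of the entries it scans. An index travels only up the path from $B_k$ to the root, so it is dropped at most once. All copying thus takes $O(N)$ time and space.

To list $\mathrm{Occ}(P)$, scan $L(v)$ and output $\mathrm{pos}(k)$ for each entry with $a_k<|v|$. By the Claim, each occurrence is output exactly once. The query takes $O(m+c(v))=O(m+|\mathrm{Occ}(P)|)$ time.

Every construction step takes $O(N)=O(nz)$ time and space. This proves Theorem 1. ∎

## 4. Remarks on the model

**Rounding.** Lemma 3 uses $\lfloor Zp\rfloor$, just as [2] uses $\lfloor zp\rfloor$. This operation can be avoided when probabilities are fixed-point logarithms.

Take thresholds $\tau_t\in[t/Z,(t+1)/Z]$ for $1\le t\le Z$, with $\tau_Z=1$. Let Fill$(w)$ recurse when $p(wc)\ge\tau_1$. Let it write another line while its current total $t$ satisfies $t<Z$ and $\tau_{t+1}\le p(w)$. By induction, each call writes between $Zp(w)-2$ and $Zp(w)$ lines, and the top call writes exactly $Z$. Words that are never called have $Zp(w)<2$. This is all that the proof of Theorem 2 uses.

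Such thresholds can be computed in $O(Z)$ time. The sum $H_t=\sum_{j=t+1}^{Z}1/j$ satisfies
$$\ln\frac{Z+1}{t+1}\le H_t\le\ln\frac Zt .$$
So any underestimate of $H_t$ with error at most $1/(Z+1)$ can serve as $-\ln\tau_t$ for $t<Z$. Running sums with $O(\log Z)$ bits achieve this precision. Likewise, the constant $1/4$ defining the blocks may be replaced by any representable constant $\theta\in(0,1/4]$, with $Z\ge144z/\theta$. Solidity itself is always tested exactly, in Step 1.

**Large alphabets.** The conclusion of [1] sketches a randomised extension to integer alphabets. The same changes work here, because $Z$ does not depend on the alphabet.

At each position, keep the heavy letter and all letters of probability at least $1/Z$, at most $Z$ letters in all. Sort them by decreasing probability, and represent them by their ranks throughout Section 2. Fill then stops at the first letter that fails its test and pads with heavy letters. Store the children of suffix tree nodes by dynamic perfect hashing [17], which has worst-case constant lookup time and expected amortised constant insertion time. After reading and sorting the input, construction takes $O(nz)$ expected time. The size and query bounds are unchanged.

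## References

1. C. Barton, T. Kociumaka, S. P. Pissis, J. Radoszewski. Efficient index for weighted sequences. *CPM 2016*, 4:1–4:13. arXiv:1602.01116.
2. C. Barton, T. Kociumaka, C. Liu, S. P. Pissis, J. Radoszewski. Indexing weighted sequences: neat and efficient. *Information and Computation* 270, 2020. arXiv:1704.07625.
3. A. Amir, E. Chencinski, C. S. Iliopoulos, T. Kopelowitz, H. Zhang. Property matching and weighted matching. *Theoretical Computer Science* 395:298–310, 2008.
4. P. Charalampopoulos, C. S. Iliopoulos, C. Liu, S. P. Pissis. Property suffix array with applications in indexing weighted sequences. *ACM Journal of Experimental Algorithmics* 25, 2020.
5. E. Gabory, C. Liu, G. Loukides, S. P. Pissis, W. Zuba. Space-efficient indexes for uncertain strings. *ICDE 2024*. arXiv:2403.14256.
6. B. Bals, P. Charalampopoulos, O. Lachish, S. P. Pissis, H. Verbeek. Text indexing: from reporting to counting. arXiv:2607.24043, 2026.
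7. T. Kociumaka, S. P. Pissis, J. Radoszewski. Pattern matching and consensus problems on weighted sequences and profiles. arXiv:1604.07581, 2016.
8. E. M. McCreight. A space-economical suffix tree construction algorithm. *Journal of the ACM* 23:262–272, 1976.
9. L. C. K. Hui. Color set size problem with applications to string matching. *CPM 1992*.
10. S. Muthukrishnan. Efficient algorithms for document retrieval problems. *SODA 2002*.
11. H. Niederreiter. *Random Number Generation and Quasi-Monte Carlo Methods*. SIAM, 1992.
12. P. L'Ecuyer, C. Lécot, B. Tuffin. A randomized quasi-Monte Carlo simulation method for Markov chains. *Operations Research* 56, 2008.
13. R. Durbin. Efficient haplotype matching and storage using the positional Burrows–Wheeler transform (PBWT). *Bioinformatics* 30, 2014.
14. P. M. Higgins. Burrows–Wheeler transformations and de Bruijn words. *Theoretical Computer Science* 457, 2012. arXiv:1901.08392.
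15. W. I. Chang, E. L. Lawler. Sublinear approximate string matching and biological applications. *Algorithmica* 12:327–344, 1994.
16. B. Chazelle. Filtering search: a new approach to query-answering. *SIAM Journal on Computing* 15, 1986.
17. M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert, R. E. Tarjan. Dynamic perfect hashing: upper and lower bounds. *SIAM Journal on Computing* 23, 1994.
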